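\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newenvironment{rem}{\medskip\noindent\textbf{Remark.}}{\medskip}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\A}{\mathcal A}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\VE}{\mathrm{VE}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\irr}{\operatorname{irr}}

\title{Integrable rational mappings and difference equations with constant coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule
\vspace{10pt}
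\begin{abstract}
\textit{Casale and Roques showed that the variational equation of an integrable symplectic map along an invariant rational curve has a virtually commutative Galois group. We prove that the variational equations of all orders are in fact rationally equivalent to systems with constant coefficients. Their full Galois groups are commutative, and we list the groups that occur. Commutativity persists for non-symplectic maps, for formal first integrals and along invariant subvarieties of any dimension. For finite differences, reducibility to constant coefficients is equivalent to formal integrability. For $q$-differences and symplectic maps, this equivalence holds exactly in dimensions $2$ and $4$.}
\end{abstract}
\hrule

\tableofcontents

\section{Introduction-Organization}

Building on the work of Ziglin \cite{Zi}, Morales and Ramis \cite{MR} proved that the variational equation of an integrable Hamiltonian system has a Galois group with commutative neutral component. The same conclusion was later reached for variational equations of higher order by Morales, Ramis and Sim\'o \cite{MRS} (see also \cite{Ca}), and for non-Hamiltonian vector fields by Ayoul and Zung \cite{AZ}. A partial converse for vector fields is due to Combot \cite{Co}.

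The discrete theory starts with Casale and Roques \cite{CR}. They consider an integrable symplectic map $f$ and a $\phi$-adapted curve, that is, a rational curve on which $f$ acts as a non-periodic Moebius transformation $\phi$. They prove that the difference Galois group of the first variational equation has a commutative neutral component. In \cite{CR2} they obtain solvability of the neutral component for systems integrable by discrete quadratures. We show that integrable maps obey a much stronger constraint than the analogy with vector fields suggests.

\begin{theo*}
Let $f$ be an integrable symplectic map with a $\phi$-adapted curve or, more generally, a rational map which is formally integrable along such a curve. Then its variational equation of any order is equivalent over $\C(z)$ to a system with constant coefficients. The Galois group is diagonalizable if $\phi(z)=z+1$. If $\phi(z)=qz$, it is the product of a diagonalizable group and at most one copy of $\Ga$.
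\end{theo*}

For instance, a Gamma function among the solutions of the variational equation rules out integrability, even when the Galois groups of all orders are commutative (Example 1). This statement is completed in three ways.
\begin{itemize}
\item The curve can be replaced by an adapted subvariety $W$ of any dimension. Then $W$ is birational to a commutative algebraic group, and the Galois groups are commutative, of dimension bounded independently of the order (Theorem \ref{main}).
\item For symplectic maps of a given dimension, we determine exactly which groups occur along $\phi$-adapted curves (Theorem \ref{curves}).
\item We decide whether the converse holds along such curves. If $\phi(z)=z+1$, formal integrability is equivalent to the reductivity of all the Galois groups (Theorem \ref{shift}). If $\phi(z)=qz$ and $f$ is symplectic, reducibility to constant coefficients at all orders implies formal integrability in dimensions $2$ and $4$, and in no higher dimension (Theorem \ref{qcase}). The word ``formal'' cannot be dropped (Example 2).
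\end{itemize}

The proof uses Ziglin's junior parts, as in \cite{CR}, the cotangent lift of \cite{AZ}, and the generalized Albanese maps of Serre and Faltings--W\"ustholz \cite{Se,FW}. We apply these tools to the Picard-Vessiot torsor, viewed as an invariant subvariety of a jet space. Constant coefficients also appear in the work of Sch\"afke and Singer \cite{SS} on difference systems compatible with a linear differential system, whose Galoisian consequences are drawn in \cite{AS}. Their theorem is used here only for the converse.

Sections \ref{notations} and \ref{integrability} fix the terminology. Section \ref{translations} relates integrable maps to translations of algebraic groups, and section \ref{linear} studies the corresponding linear systems. Section \ref{linearization} treats variational equations, junior parts and prolongations. The main theorem is proved in section \ref{galois} and its converse is discussed in section \ref{converse}. Section \ref{examples} contains the examples.

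\section{Notations-Hypotheses}\label{notations}

The following conventions hold throughout.
\begin{itemize}
\item Varieties are complex and irreducible. Algebraic groups may be disconnected.
\item $V$ is a smooth variety of dimension $N$ and $f:V\dashrightarrow V$ is a dominant rational map. If $f$ preserves a symplectic form $\omega$, we write $N=2n$ and $dH=\omega(X_H,\cdot)$.
\item A birational map is \emph{transitive} if its rational first integrals are constant.
\item A closed subvariety $W\subset V$ is \emph{adapted} to $f$ if $f$ is defined and \'etale at the generic point of $W$ and restricts to a transitive birational map $\phi$ of $W$. We put $K=\C(W)$. The dimension of the Albanese variety of a smooth projective model of $W$ is denoted by $\irr(W)$.
\item A \emph{$\phi$-adapted curve} is an adapted subvariety with $K=\C(z)$. We normalize $z$ so that $\phi(z)=z+1$, or $\phi(z)=qz$ with $q$ not a root of unity.
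\item $\hO_W$ is the completed local ring of $V$ at the generic point of $W$. Its maximal ideal is $I$ and its field of fractions is $\hF_W$. The automorphisms of $K$, $\hO_W$ and $\hF_W$ induced by $f$ are all denoted by $\sigma$.
\item \emph{Coordinates} are $N$ functions which are regular, with independent differentials, at the generic point of $W$. The associated partial derivatives extend to $\hO_W$ by continuity, and then to $\hF_W$. Thus we may speak of vector fields and forms with coefficients in $\hF_W$, and $\sigma$ acts on them by pull-back.
\end{itemize}

\section{Integrability of a rational map}\label{integrability}

We use the discrete version of Bogoyavlenskij's notion \cite{Bo}, formulated for diffeomorphisms by Yagasaki \cite{Ya}.

\begin{defi}\label{defint}
The map $f$ is integrable if, for some $0\le\ell\le N$, there are $f$-invariant rational vector fields $X_1,\dots,X_\ell$ and $f$-invariant rational functions $H_1,\dots,H_{N-\ell}$ such that
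$$X_1\wedge\dots\wedge X_\ell\neq0,\quad dH_1\wedge\dots\wedge dH_{N-\ell}\ne0,\quad [X_i,X_j]=0,\quad X_iH_j=0 .$$
It is formally integrable along an adapted subvariety $W$ if such data exist with coefficients in $\hF_W$.
\end{defi}

An integrable map is formally integrable along every adapted subvariety. The $X_i$ and $H_j$ are allowed to have zeros, poles or indeterminacies along $W$.

A symplectic map is integrable in the sense of \cite{CR} if it has independent rational first integrals $H_1,\dots,H_{2n-\ell}$ such that $X_{H_1},\dots,X_{H_\ell}$ span $\bigcap_j\ker dH_j$. Then $\{H_i,H_j\}=0$ for $i\le\ell$, so Definition \ref{defint} holds with $X_i=X_{H_i}$. The case $\ell=n$ is Liouville integrability. We call a symplectic map \emph{formally Liouville integrable} along $W$ if it has $n$ independent first integrals in involution in $\hO_W$.

\section{Translations of algebraic groups}\label{translations}

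\subsection{Dense translations and their factors}

\begin{defi}
A dense translation is a pair $(E,e)$, where $E$ is a commutative algebraic group and $e\in E$ generates a Zariski dense subgroup. We identify it with the map $x\mapsto x+e$. The product $\C(E)$ of the function fields of the components of $E$ is a difference ring for this map.
\end{defi}

A closed subset of $E$ stable under $e$ is empty or equal to $E$, and an $e$-invariant rational map on $E$ is constant. Such dynamical systems are studied in \cite{CH,BMS}. We include proofs of the elementary facts that we need. We say that $(W,\phi)$ is a \emph{factor} of $(M,g)$ if there is a dominant rational map $\pi:M\dashrightarrow W$ with $\pi\circ g=\phi\circ\pi$. Here $g$ and $\phi$ are birational.

\begin{lem}\label{transitive}
Let $\phi$ be transitive. Then its iterates $\phi^m$, $m\geq1$, are transitive. If $(W,\phi)$ is a factor of $(M,g)$ and $h$ is a non-constant first integral of $g$, then $(\pi,h):M\dashrightarrow W\times\C$ is dominant.
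\end{lem}

\begin{proof}
If a function has a finite orbit under $\phi$, the symmetric functions of this orbit are constant, hence so is the function. If $h$ were algebraic over $\C(W)$, its monic minimal polynomial would have invariant, hence constant, coefficients.
\end{proof}

\begin{lem}\label{factor}
Let $(E,e)$ be a dense translation and let $\phi$ be a birational map of $W$. Let $\pi:E\dashrightarrow W$ be dominant on each component, with $\pi(x+e)=\phi(\pi(x))$. Then $B=\{b\in E\mid\pi(\cdot+b)=\pi\}$ is a closed subgroup and $\pi$ induces a birational map $E/B\dashrightarrow W$.
\end{lem}

\begin{proof}
Let $U\subset E$ be a dense open set on which $\pi$ is defined. Consider the components of $U\times_WU$ both of whose projections dominate a component of $E$, and let $\Delta\subset E\times E$ be the closure of their union. It is stable under $(e,e)$, hence under the diagonal action of $E$. Therefore $\Delta=\{(x,y)\mid y-x\in B'\}$ for a closed set $B'$. The graph of the translation by $b$ lies in $\Delta$ if and only if $\pi(\cdot+b)=\pi$. So $B=B'$ is closed, and $\pi$ descends to $E/B$.

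Every other component of $U\times_WU$ has a nowhere dense projection. Remove the closures of these projections from $U$. For $x,y\in U$, the equality $\pi(x)=\pi(y)$ now implies $y-x\in B$. Thus $E/B\dashrightarrow W$ is generically injective. It is dominant on each component, so $E/B$ is connected and the map is birational.
\end{proof}

\subsection{Transitive factors of an integrable map}

The next lemma goes back to \cite{Se,FW}.

\begin{lem}\label{albanese}
Every closed rational $1$-form $\alpha$ on a variety $S$ is the pull-back of an invariant form by a rational map from $S$ to a connected commutative algebraic group.
\end{lem}

\begin{proof}
Let $U$ be a smooth affine open set on which $\alpha$ is regular. The quasi-Albanese map $U\to Q$, with $Q$ semi-abelian, induces an isomorphism on $H^1(\cdot,\C)$. Let $\widetilde Q\to Q$ be the pull-back of the universal vector extension of the abelian quotient of $Q$. The invariant forms of that extension represent all the classes coming from the abelian quotient, and the invariant forms of $Q$ restrict onto the $H^1$ of its maximal torus. Hence every class in $H^1(\widetilde Q,\C)=H^1(Q,\C)$ contains an invariant form.

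As $U$ is affine, $U\to Q$ lifts to $a:U\to\widetilde Q$. Choose an invariant form $\beta$ with $a^*\beta$ cohomologous to $\alpha$. By the algebraic de Rham theorem, $\alpha=a^*\beta+dh$ with $h$ regular on $U$. The map $(a,h):U\to\widetilde Q\times\Ga$ has the required property.
\end{proof}

It yields an algebraic form of the Liouville-Arnold theorem.

\begin{lem}\label{closedforms}
Let $g$ be a transitive birational map of $S$. Suppose that $g$ preserves closed rational $1$-forms $\alpha_1,\dots,\alpha_\ell$ which span the cotangent space at the generic point. Then $g$ is birationally conjugate to a dense translation.
\end{lem}

\begin{proof}
Taking a product of maps given by Lemma \ref{albanese}, write $\alpha_i=a^*\beta_i$ with $a:S\dashrightarrow E$ and $\beta_i$ invariant. There is a largest connected closed subgroup of $E$ on which all the $\beta_i$ vanish. After dividing by it, we may assume that it is trivial.

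Let $P$ be the closure of the image of $a\circ g-a$. The $\beta_i$ vanish on $P$ because $g^*\alpha_i=\alpha_i$. For $j$ large, the map $P^{2j}\to E$, $(y_1,\dots,y_{2j})\mapsto\sum(-1)^my_m$, dominates a connected closed subgroup. The pull-backs of the $\beta_i$ by this map are zero, so the subgroup is trivial and $P$ is a point $e$. Thus $a\circ g=a+e$.

Let $E'$ be the closure of $\Z e$. The composite $S\dashrightarrow E/E'$ is $g$-invariant, hence constant, and the closure of $a(S)$ is stable under $E'$. So this closure is a coset of $E'$. In particular $E'$ is connected, and after a translation $a$ is a dominant map to $E'$. It is generically finite since the $\alpha_i$ span the cotangent space.

It remains to pass to a finite cover (compare \cite{BMS}). Let $S'$ be the normalization of $E'$ in $\C(S)$. The map $g$ is an automorphism of $S'$ above the translation by $e$. The branch locus is a proper closed subset stable under $e$, so it is empty. Hence $S'$ has a structure of commutative algebraic group for which $S'\to E'$ is an isogeny. The morphism $x\mapsto g(x)-x$ takes its values in the finite fiber above $e$, so $g$ is a translation. It is dense because $e$ is.
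\end{proof}

\begin{prop}\label{integrablefactor}
A transitive factor $(W,\phi)$ of an integrable birational map $(M,g)$ is birationally conjugate to a dense translation.
\end{prop}

\begin{proof}
Let $U\subset M$ be a smooth dense open set on which $\pi$, the $X_i$ and the $H_j$ are regular and the two exterior products of Definition \ref{defint} do not vanish. Call a closed subvariety $S\subset M$ \emph{admissible} if it meets $U$, dominates $W$, and some iterate $g^m$, $m\geq 1$, is defined at its generic point and restricts to a birational map of $S$. The variety $M$ is admissible. Choose an admissible $S$ of minimal dimension.

Suppose that $g^m|_S$ has a non-constant first integral $h$. For general $c$, the map $g^m$ permutes birationally the components of the level set $\{h=c\}$, and these components meet $U$. By Lemma \ref{transitive} one of them dominates $W$. It is admissible, contrary to minimality. So $g^m|_S$ is transitive.

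In particular $S\cap U$ lies in a level set of $(H_j)_j$ in $U$. This level set is smooth and the $X_i$ form a commuting frame on it. The dual $1$-forms are closed. Their restrictions to $S$ are $g^m$-invariant and span the cotangent space. By Lemmas \ref{closedforms} and \ref{factor}, we may identify $(W,\phi^m)$ birationally with a dense translation. Since $\phi$ commutes with $\phi^m$, the map $x\mapsto\phi(x)-x$ is $\phi^m$-invariant, hence constant.
\end{proof}

\section{Linear difference equations}\label{linear}

\subsection{Picard-Vessiot theory}

Let $\phi$ be a transitive birational map of $W$, so that $(K,\sigma)$ has field of constants $\C$. Consider a system
\begin{equation}\label{system}
\sigma Y=AY,\qquad A\in GL_r(K).
\end{equation}
It is \emph{equivalent} to the systems with matrices $\sigma(P)^{-1}AP$, $P\in GL_r(K)$. We call it \emph{reducible to constant coefficients} if one of these matrices lies in $GL_r(\C)$. We use the following facts from \cite[Chapter 1]{PS}.
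\begin{itemize}
\item There is a simple difference $K$-algebra $R$, unique up to isomorphism, generated by the entries of a fundamental matrix $\Y$ and by $\det\Y^{-1}$. It is called the Picard-Vessiot ring.
\item $R$ is a product of domains $R_0,\dots,R_{s-1}$, permuted cyclically by $\sigma$. Its total ring of fractions $L=L_0\times\dots\times L_{s-1}$ satisfies $L^\sigma=\C$.
\item The Galois group $G$ consists of the $K$-automorphisms of $R$, or equivalently of $L$, which commute with $\sigma$. The map $\gamma\mapsto\Y^{-1}\gamma(\Y)$ identifies it with a closed subgroup of $GL_r(\C)$.
\item The tensor category generated by the difference module of (\ref{system}) is equivalent to the category of representations of $G$. In particular, a subquotient of this module has a fundamental matrix with entries in $L$, and its Galois group is a quotient of $G$. If $G$ is reductive, the module is semisimple.
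\end{itemize}

\subsection{Systems of translation type}

\begin{defi}
The system (\ref{system}) is of translation type if the difference $\C$-algebra $L$ is isomorphic to $\C(E)$ for some dense translation $(E,e)$.
\end{defi}

\begin{prop}\label{type}
For a system of translation type, $G$ is a closed subgroup of $E$ acting by translations, and $K=\C(E/G)$. Moreover $G\simeq D\times\Ga^u$ with $D$ diagonalizable and $u\le1+\irr(W)$.
\end{prop}

\begin{proof}
Lemma \ref{factor}, applied to $K\subset\C(E)$, gives $K=\C(E/B)$. Translations by $B$ belong to $G$. Conversely, an element of $G$ is a birational transformation $\gamma$ of $E$ commuting with $e$. Then $\gamma(x)-x$ is constant, so $\gamma$ is a translation, necessarily by an element of $B$. The bijection $B\to G$ is given by $b\mapsto\Y(x)^{-1}\Y(x+b)$, so it is an isomorphism of algebraic groups. Being affine and commutative, $G$ has the form $D\times\Ga^u$.

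By Chevalley's theorem, $E^0$ is an extension of an abelian variety $Q$ by the product of a torus $T$ and a vector group $U$. We have $u\le\dim U$, and $\dim Q=\irr(W)$ since $G$ is affine. The extension $E^0/T$ of $Q$ by $U$ is classified by a linear map $U^*\to H^1(Q,\mathcal O_Q)$. The linear forms in its kernel extend to homomorphisms $E^0\to\Ga$. These homomorphisms form a space of dimension at most $1$, because $E^0$ has a dense cyclic subgroup. Hence $\dim U\le1+\dim Q$.
\end{proof}

For a finitely generated abelian group $\Sigma$, put $D(\Sigma)=\Hom(\Sigma,\C^*)$.

\begin{prop}\label{constant}
Let $K=\C(z)$. The system (\ref{system}) is of translation type if and only if it is reducible to constant coefficients. In that case:
\begin{itemize}
\item[(i)] every system over $K$ having a fundamental matrix with entries in $L$ is reducible to constant coefficients;
\item[(ii)] if $\phi(z)=z+1$, then $G\simeq D(\Sigma)$ with $\Sigma\subset\C^*$;
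\item[(iii)] if $\phi(z)=qz$, then $G\simeq D(\Sigma)$ or $D(\Sigma)\times\Ga$, with $\Sigma\subset\C^*/q^\Z$.
\end{itemize}
\end{prop}

\begin{proof}
Suppose $A$ is constant. Let $E$ be the closure of the group generated by $e=(\phi,A)$ in $\Ga\times GL_r$ or in $\Gm\times GL_r$. The difference ring $\C[E]$ is simple. Its localization $K\otimes_{\C[z]}\C[E]$ is a Picard-Vessiot ring, the second projection being a fundamental matrix. So $L=\C(E)$.

Suppose now that $L=\C(E)$. Counting the fixed points of $\phi$ on $\mathbb P^1$ shows that $E/G$ is $\Ga$ in case (ii) and $\Gm$ in case (iii). Hence $E$ is affine, and $E=E_s\times E_u$ with $E_s$ diagonalizable and $E_u$ a vector group. By density, $\dim E_u\le1$ and evaluation at $e$ embeds the character group of $E_s$ in $\C^*$. In case (ii) this forces $G=E_s$. In case (iii), $G=\ker\chi\times E_u$, where $\chi$ is the character of $E_s$ with value $q$ at $e$. This proves (ii) and (iii).

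In both cases every representation of $G$ extends to $E$: decompose it into weight spaces under $G\cap E_s$ and extend each weight to a character of $E_s$. Let $\Y'$ be a fundamental matrix, with entries in $L$, of a system $\sigma Y=A'Y$ over $K$. Then $\Y'(x+b)=\Y'(x)\rho(b)$ for a representation $\rho$ of $G$, which we extend to $E$. The matrix $P(x)=\Y'(x)\rho(x)^{-1}$ is $G$-invariant, so its entries lie in $K$. It satisfies $\sigma(P)^{-1}A'P=\rho(e)$. This proves (i), and in particular the reducibility of (\ref{system}).
\end{proof}

\section{Linearization along an adapted subvariety}\label{linearization}

In this section $W$ is adapted to $f$.

\subsection{Discrete variational equations of higher order}

Fix coordinates $x_1,\dots,x_N$ and indeterminates $t=(t_1,\dots,t_N)$. Taylor expansion along $W$ is the ring homomorphism
$$\tau:\hO_W\to K[[t]],\qquad\tau(h)=\sum_\beta(\partial^\beta h)|_W\,\frac{t^\beta}{\beta!}.$$
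The expansion of $f$ is the formal diffeomorphism $\Phi$ with components $\Phi_i(t)=\tau(\sigma x_i)-(\sigma x_i)|_W$. We extend $\sigma$ from $K$ to $K[[t]]$ by $\sigma t=\Phi(t)$. The chain rule then reads $\tau\sigma=\sigma\tau$.

Let $\Gamma_k$ be the group of $k$-jets of automorphisms of $(\C^N,0)$. We view it as a matrix group through its action by substitution on the column of monomials $(t^\beta)_{1\le|\beta|\le k}$.

\begin{defi}
Let $A_k\in\Gamma_k(K)$ be the $k$-jet of $\Phi$. The variational equation of order $k$ of $f$ along $W$ is the system $\VE_k:\ \sigma Y=A_kY$. Its Galois group is denoted by $G_k$.
\end{defi}

This is the system attached to the difference module $M_k=(t)/(t)^{k+1}$. Other coordinates give an equivalent system. Since $A_1=Df|_W$, the equation $\VE_1$ is the one considered in \cite{CR}.

The formula $\sigma Y=A_kY$ makes $K[\Gamma_k]$ a difference ring, and its quotient by a maximal difference ideal is a Picard-Vessiot ring of $\VE_k$. Thus $G_k\subset\Gamma_k(\C)$, and the surjection $G_k\to G_1$ has a unipotent kernel.

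\subsection{Junior parts along the conormal bundle}

Let $\kappa$ be a finitely generated extension of $\C$ and let $v=(v_1,\dots,v_c)$ be indeterminates. For a non-zero $h\in\kappa[[v]]$, let $\nu(h)$ be its order and $h^\circ$ its \emph{junior part}, the homogeneous component of degree $\nu(h)$. Both notions extend to fractions. Differentials are computed with respect to $v$ and to a transcendence basis of $\kappa$. We need Ziglin's lemma \cite{Zi} in this formal setting. The classical proof (see \cite{BCRS}) applies, and we recall it.

\begin{lem}\label{ziglin}
Let $F_1,\dots,F_r\in\operatorname{Frac}\kappa[[v]]$ have independent differentials. Then $\C[F_1,\dots,F_r]$ contains $r$ elements whose junior parts are algebraically independent over $\C$.
\end{lem}

\begin{proof}
Let $\theta$ run through the derivations $v_j\partial/\partial v_j$ and the partial derivatives with respect to the transcendence basis. They do not decrease $\nu$. Hence the least valuation $\delta$ of an $r\times r$ minor of $(\theta F_i/F_i)$ is a non-negative integer.

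By induction on $r$, we may assume that $F_1^\circ,\dots,F_{r-1}^\circ$ are algebraically independent. (Replacing $F_1,\dots,F_{r-1}$ by algebraically independent polynomials in them does not change the span of their differentials.) Suppose that $P(F_1^\circ,\dots,F_r^\circ)=0$ with $P$ irreducible. The ideal of relations is generated by $P$ and is homogeneous for the weights $\nu(F_i)$. So $P$ is weighted homogeneous, of weight $m$ say. Moreover $\partial_rP(F^\circ)\ne0$. Therefore
$$\nu(P(F))>m,\qquad\nu\big(F_r\,\partial_rP(F)\big)=m .$$
Note that $P(F)\neq0$, as the $F_i$ are independent. Replacing $F_r$ by $P(F)$ multiplies each minor by $F_r\,\partial_rP(F)/P(F)$, and so decreases $\delta$. The process must stop.
\end{proof}

\begin{prop}\label{restriction}
If $f$ is formally integrable along $W$, then $(W,\phi)$ is birationally conjugate to a dense translation.
\end{prop}

\begin{proof}
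Choose coordinates $(u,y)$ such that $y$ generates $I$, and let $(\mu,\eta)$ be the dual coordinates on the fibers of $T^*V$. Let $\Lambda=\{y=\mu=0\}$ be the conormal variety of $W$. The cotangent lift of $f$ is symplectic, is \'etale at the generic point of $\Lambda$, and restricts to a birational map of $\Lambda$ above $\phi$. It induces a Poisson automorphism $\sigma$ of $\hO_\Lambda$. By Hensel's lemma,
$$\hO_\Lambda=\kappa[[y,\mu]],$$
where $\kappa\simeq K(\eta)$ is the algebraic closure of $\C(u,\eta)$ in $\hO_\Lambda$. This ring contains $\hO_W=K[[y]]$.

As in \cite{AZ,Ya}, consider the $H_j$ together with the symbols of the $X_i$, that is, the $X_i$ viewed as fiberwise linear functions on $T^*V$. These are $N$ elements of $\hF_\Lambda$ which are $\sigma$-invariant, independent and in involution. By Lemma \ref{ziglin}, there are polynomials $F_1,\dots,F_N$ in these elements with algebraically independent junior parts.

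The Poisson tensor $\sum\partial_{u_i}\wedge\partial_{\mu_i}+\sum\partial_{y_j}\wedge\partial_{\eta_j}$ is homogeneous of degree $-1$ in $(y,\mu)$. Taking lowest order terms gives
\begin{equation}\label{involution}
\{F,F'\}=0\ \Longrightarrow\ \{F^\circ,F'^\circ\}=0 .
\end{equation}
For the same reason, the automorphism $\sigma^\circ$ induced by $\sigma$ on the graded ring $\kappa[y,\mu]$ preserves the bracket. It satisfies $\sigma^\circ(F^\circ)=(\sigma F)^\circ$.

Thus $\sigma^\circ$ defines a birational symplectic map $g$ of a variety $M$ of dimension $2N$ with function field $\kappa(y,\mu)$. This map is Liouville integrable, with rational first integrals $F_1^\circ,\dots,F_N^\circ$. The inclusion $K\subset\kappa$ makes $(W,\phi)$ a factor of $(M,g)$, and Proposition \ref{integrablefactor} applies.
\end{proof}

\subsection{Integrability of the prolongations}

Let $J$ be the smooth variety of $k$-jets at $0$ of maps $\C^N\to V$. Composition with $f$ gives a rational map $f_J$ of $J$. It is defined and \'etale above every point at which $f$ is.

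\begin{lem}\label{prolongation}
Let $Z\subset J$ be a subvariety adapted to an iterate $f_J^s$, whose projection to $V$ is dense in $W$. If $f$ is formally integrable along $W$, then $f_J^s$ is formally integrable along $Z$.
\end{lem}

\begin{proof}
We use the standard lifts of functions and vector fields to jet spaces \cite{Mo}. As $J\to V$ is flat, $\hO_W$ embeds in $\hO_Z$. Put $\A=\C[t]/(t)^{k+1}$. The universal jet is
$$x_i^\A=x_i+\epsilon_i,\qquad\epsilon_i=\sum_{1\le|\alpha|\le k}x_{i,\alpha}t^\alpha ,$$
and the $x_i$, $x_{i,\alpha}$ are coordinates on $J$. For $h\in\hF_W$, set
$$h^\A=\sum_{|\beta|\le k}\partial^\beta h\,\frac{\epsilon^\beta}{\beta!}\in\hF_Z\otimes\A .$$
This is a ring homomorphism in $h$, and $dh^\A=\sum_i(\partial_ih)^\A\,dx_i^\A$. For a vector field $X$ and $a\in\A$, define a vector field $X^a$ on $J$ by $X^a(x_i^\A)=a\,(Xx_i)^\A$. It follows that
$$X^a(h^\A)=a\,(Xh)^\A,\qquad[X^a,X'^{\,b}]=[X,X']^{ab}.$$
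By the chain rule, both lifts intertwine $f^s$ and $f_J^s$.

Take the components of the $H_j^\A$ in a basis of $\A$, and the fields $X_i^a$ with $a$ in that basis. Their total number is $N\dim\A=\dim J$. They are invariant and satisfy the commutation relations of Definition \ref{defint}. Finally, the matrices $((\partial_iH_j)^\A)$ and $((X_jx_i)^\A)$ have full rank modulo $(t)$. So each has a maximal minor which is invertible in the local ring $\hF_Z\otimes\A$. This gives the two independence conditions.
\end{proof}

\section{Integrability and Galois groups}\label{galois}

\subsection{The main theorem}

\begin{theo}\label{main}
Let $f$ be formally integrable along an adapted subvariety $W$. Then $\VE_k$ is of translation type for every $k\ge1$. In particular, $G_k$ is a closed subgroup of a commutative algebraic group $E_k$, and $\phi$ is birationally conjugate to a translation of $E_k/G_k$. Moreover
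$$G_k\simeq D\times\Ga^{u_k},\qquad u_k\le1+\irr(W),$$
where $D$ is a diagonalizable group independent of $k$.
\end{theo}

\begin{proof}
The ring $K[\Gamma_k]$ is the coordinate ring of the space of invertible jets above the generic point of $W$, and its automorphism $\sigma$ is induced by $f_J$. The Picard-Vessiot ring $R_0\times\dots\times R_{s-1}$ of $\VE_k$ is a quotient of it. Let $Z\subset J$ be the closure of $\operatorname{Spec}R_0$. Then $Z$ dominates $W$, its function field is $L_0$, and $f_J^s$ induces $\sigma^s$ on $L_0$.

If $c\in L_0$ is fixed by $\sigma^s$, then $c+\sigma c+\dots+\sigma^{s-1}c$ lies in $L^\sigma=\C$, so $c$ is constant. Hence $Z$ is adapted to $f_J^s$. By Lemma \ref{prolongation}, we can apply Proposition \ref{restriction} to $f_J^s$ and $Z$. It shows that $(L_0,\sigma^s)$ is the difference field of a dense translation $(E',e')$ with $E'$ connected.

Choose $e''\in E'$ with $se''=e'$, and put $E_k=E'\times\Z/s\Z$ and $e=(e'',1)$. This is a dense translation. A product of $s$ fields permuted cyclically by $\sigma$ is determined by one factor together with the action of $\sigma^s$ on it. Therefore $L\simeq\C(E_k)$.

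The other assertions follow from Proposition \ref{type}. The group $D$ is independent of $k$ because $G_k\to G_1$ is onto with unipotent kernel.
\end{proof}

\subsection{The case of a $\phi$-adapted curve}

\begin{theo}\label{curves}
Let $f$ be formally integrable along a $\phi$-adapted curve. Then every $\VE_k$ is reducible to constant coefficients, and
\begin{itemize}
\item if $\phi(z)=z+1$, then $G_k\simeq G_1\simeq D(\Sigma)$ with $\Sigma\subset\C^*$;
\item if $\phi(z)=qz$, then $G_k\simeq D(\Sigma)$ or $D(\Sigma)\times\Ga$, with $\Sigma\subset\C^*/q^\Z$ independent of $k$.
\end{itemize}
If $f$ is symplectic, $\Sigma$ can be generated by $n-1$ elements. Conversely, each group in this list with $\Sigma$ generated by $n-1$ elements is isomorphic to all the $G_k$ of some Liouville integrable birational symplectic map in dimension $2n$.
\end{theo}

\begin{proof}
The first part combines Theorem \ref{main} and Proposition \ref{constant}.

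Let $f$ be symplectic. The form $\omega$ takes constant values on pairs of solutions of $\VE_1$, so $G_1$ preserves a symplectic form on the solution space. It also fixes the rational solution given by the vector field $\partial_z$ or $z\partial_z$ of the curve. Hence the weights of $D(\Sigma)$ on this space are $1,1,\chi_1^{\pm1},\dots,\chi_{n-1}^{\pm1}$. They generate $\Sigma$ because the representation is faithful.

Conversely, let $\lambda_1,\dots,\lambda_{n-1}\in\C^*$ represent generators of $\Sigma$. Take the product of the linear map $(x_i,p_i)\mapsto(\lambda_ix_i,\lambda_i^{-1}p_i)$ of $\C^{2n-2}$ with one of the maps
$$(z,w)\mapsto(z+1,w),\qquad(z,w)\mapsto(qz,w),\qquad(z,w)\mapsto(q(1+w)z,w).$$
The first preserves $dz\wedge dw$ on $\C^2$, and the other two preserve $z^{-1}dz\wedge dw$ on $\C^*\times\C$. The functions $w$ and $x_ip_i$ are independent first integrals in involution, and the curve $w=x=p=0$ is adapted.

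A constant has the form $\sigma(r)/r$, with $r\in\C(z)^*$, exactly when it equals $1$ (finite differences) or lies in $q^\Z$ ($q$-differences). So the block $\diag(\lambda_i^{\pm1})$ has Galois group $D(\Sigma)$. The first two products are linear maps, and for them $G_k\simeq G_1\simeq D(\Sigma)$. For the third, the remaining block of $\VE_1$ is equivalent to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Its group is $\Ga$, since $y(qz)=y(z)+1$ has no rational solution. Thus $G_1\simeq D(\Sigma)\times\Ga$, and $G_k\simeq G_1$ by the first part.
\end{proof}

\begin{rem}
For a symplectic map with $n=1$, the group $G_1$ always lies in $\Ga$, so the condition of \cite{CR} holds automatically. In the finite difference case, Theorem \ref{curves} requires all the $G_k$ to be trivial.
\end{rem}

\section{The converse problem}\label{converse}

In this section $W$ is a $\phi$-adapted curve. \emph{Formal coordinates} consist of a lift of $z$ to $\hO_W$, again denoted by $z$, and generators $y_1,\dots,y_{N-1}$ of $I$. Then $\hO_W=\C(z)[[y]]$.

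\subsection{Finite differences}

We use the following case of \cite[Theorem 2]{SS}. \emph{If $B\in GL_r(\C(z))$ satisfies $B'(z)=P(z+1)B(z)-B(z)P(z)$ for some matrix $P$ with entries in $\C(z)$, then $Y(z+1)=B(z)Y(z)$ is reducible to constant coefficients.}

\begin{theo}\label{shift}
Let $\phi(z)=z+1$. The following are equivalent:
\begin{itemize}
\item[(i)] $f$ is formally integrable along $W$;
\item[(ii)] every $\VE_k$ is reducible to constant coefficients;
\item[(iii)] every $G_k$ is reductive;
\item[(iv)] in suitable formal coordinates, $\sigma z=z+1$ and $\sigma y_i=\lambda_iy_i$ with $\lambda_i\in\C^*$.
\end{itemize}
If $f$ is symplectic, they are also equivalent to formal Liouville integrability along $W$.
\end{theo}

\begin{proof}
Theorem \ref{curves} gives (i)$\Rightarrow$(ii), and Proposition \ref{constant} gives (ii)$\Rightarrow$(iii). The fields $\partial_z$ and $y_i\partial_{y_i}$ give (iv)$\Rightarrow$(i).

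Assume (iii), so that each module $M_k$ is semisimple. The conormal space $I/I^2$ is a submodule of $M_1$ of codimension $1$. Choose a complementary submodule. By semisimplicity, an equivariant section of $M_k\to M_1$ lifts to an equivariant section of $M_{k+1}\to M_1$. In the limit we get generators $s_0$ and $s=(s_1,\dots,s_{N-1})$ of the ideal $(t)$, where $s$ lifts a basis of $I/I^2$ and
$$\sigma s_0\in Ks_0,\qquad\sigma s=Bs,\quad B\in GL_{N-1}(K).$$
The map $\tau$ induces an equivariant local homomorphism $\hO_W\to K[[t]]/(s_0)=K[[s]]$. It is bijective on residue fields and on cotangent spaces. Both rings are complete and regular, so it is an isomorphism. This provides formal coordinates with $\sigma z=z+1$ and $\sigma y=B(z)y$.

Now $t_0=\tau(z)-z$ and $v=\tau(y)$ also generate $(t)$, with $\sigma t_0=t_0$ and $\sigma v=B(z+t_0)v$. In $M_2$ we therefore have
$$\sigma v=Bv+B't_0v,\qquad\sigma(t_0v)=B\,t_0v .$$
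Inside the module spanned by $v$ and $t_0v$, the submodule spanned by $t_0v$ has a complement. This complement has a basis of the form $v-Pt_0v$, and its stability means that $B'=\sigma(P)B-BP$. By the theorem quoted above, a $K$-linear change of $y$ makes $B$ constant. Let $B=B_sB_u$ be its Jordan decomposition. The matrix $B_u^{-z}$ is polynomial in $z$. Replacing $y$ by $B_u^{-z}y$ and diagonalizing $B_s$ gives (iv).

Finally, assume (iv) and let $f$ be symplectic. The coefficient $r(z)$ of any monomial term of $\omega$ satisfies an equation $r(z+1)=\lambda r(z)$, so it is constant. Hence $\omega=dz\wedge dw+\Omega$, where $w\in(y)\C[[y]]$ and $\Omega$ is a closed $2$-form in $y$ alone, both invariant under $\diag(\lambda_i)$. Non-degeneracy says that $dw\wedge\Omega^{n-1}$ does not vanish at $y=0$. We may thus take $w$ as one of the $y_i$, and $\Omega$ is symplectic on the fibers of $w$.

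Apply the formal Darboux theorem with parameter $w$. Moser's proof, with the radial homotopy, is equivariant. We obtain coordinates $w,x_i,p_i$ on $\C[[y]]$ such that $\Omega\equiv\sum dx_i\wedge dp_i$ modulo $dw$, and such that $x_i$ and $p_i$ are eigenvectors of $\sigma$ with inverse eigenvalues. Then $w,x_1p_1,\dots,x_{n-1}p_{n-1}$ are independent first integrals in involution. Conversely, formal Liouville integrability implies (i).
\end{proof}

\subsection{$q$-differences}

Here the unipotent part cannot be removed, since $B_u^{-z}$ has no rational analogue. What remains is a Jordan decomposition.

\begin{lem}\label{jordan}
Let $\phi(z)=qz$ and let every $\VE_k$ be reducible to constant coefficients. There are formal coordinates and constants $\lambda_i\in\C^*$ such that the automorphism $\sigma_s:(z,y_i)\mapsto(qz,\lambda_iy_i)$ commutes with $\sigma$, and $\sigma_u=\sigma\sigma_s^{-1}$ is the identity on $K$ and is unipotent on $I/I^2$.
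\end{lem}

\begin{proof}
Call an element \emph{finite} if it lies in a $\sigma$-stable $\C$-vector space of finite dimension. By Proposition \ref{constant}(i), $I/I^2$ has a $K$-basis in which $\sigma$ has a constant matrix, which we put in Jordan form with eigenvalues $\lambda_i$. The monomials of degree $k$ in this basis form a basis of $I^k/I^{k+1}$ in which $\sigma$ again has a constant matrix. An element of $I^k/I^{k+1}$ is finite if and only if its coordinates are Laurent polynomials, because poles in $\C^*$ have infinite orbits.

We claim that a finite element of $\hO_W/I^k$, $k\geq1$, lifts to a finite element of $\hO_W/I^{k+1}$. Let $u$ be a column of elements of $\hO_W$ with $\sigma u=Cu+b$, where $C$ is constant and invertible and $b$ has entries in $I^k$. We work modulo $I^{k+1}$. Adding to $u$ a column $v$ with entries in $I^k$ adds $\sigma v-Cv$ to $b$. In this way the polar parts of $b$ can be moved along the orbits of $q^\Z$ in $\C^*$. So we may assume that $b$ has at most one pole in each orbit. If $b$ still has a pole in $\C^*$, then
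$$\sigma^mu-C^mu=\sum_{j=0}^{m-1}C^{m-1-j}\sigma^jb$$
has at least $m$ poles. On the other hand, $\tau$ embeds $I^k/I^{k+1}$ $K$-linearly in $K\oplus M_k$, which has a basis in which $\sigma$ has a constant matrix. In that basis, the number of poles of $\sigma^m\tau(u)-C^m\tau(u)$ is bounded independently of $m$. This contradiction shows that $b$ is finite. Hence $u$ is finite modulo $I^{k+1}$, as claimed.

Projecting onto generalized eigenspaces, we see that generalized eigenvectors lift as well. Starting from $z\in K$ and from the basis of $I/I^2$, we obtain formal coordinates $z,y_i$ which are generalized eigenvectors modulo every $I^k$, with eigenvalues $q,\lambda_i$. Lift $z^{-1}\in K$ in the same way to an element $z'$. Then $z^{-1}=z'\sum_{j\geq0}(1-zz')^j$ is also a generalized eigenvector modulo $I^k$. Thus each monomial $z^jy^\alpha$ is one, with eigenvalue $q^j\lambda^\alpha$.

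By the first paragraph, these monomials span the space of finite elements of $\hO_W/I^k$. On this space $\sigma_s$ is the semisimple part of $\sigma$. So $\sigma\sigma_s$ and $\sigma_s\sigma$ agree on $z$ and $y$, hence on $\hO_W$. The assertions on $\sigma_u$ hold by construction.
\end{proof}

We also use the theorem of Morales and Ramis \cite{MR,Ca} in the following form. \emph{If a rational Hamiltonian is Liouville integrable with rational first integrals, then along any algebraic trajectory not reduced to a point, the differential Galois group of its variational equation has a commutative neutral component.}

\begin{theo}\label{qcase}
Let $\phi(z)=qz$, with $q$ not a root of unity.
\begin{itemize}
\item[(i)] If $f$ is symplectic, $n\le2$, and every $\VE_k$ is reducible to constant coefficients, then $f$ is formally Liouville integrable along $W$.
\item[(ii)] For every $n\ge3$ there is a symplectic automorphism in dimension $2n$, with a $\phi$-adapted curve, for which every $\VE_k$ has constant coefficients and which is not formally integrable along that curve.
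\end{itemize}
\end{theo}

\begin{proof}[Proof of (i)]
We use Lemma \ref{jordan}. The automorphism $\sigma_u$ is unipotent on functions and on forms modulo each $I^k$. So $\xi=\log\sigma_u$ is a formal vector field with coefficients in $I$. Since $\sigma\omega=\omega$, we have
$$(\sigma_s-1)^j\omega=(\sigma_u^{-1}-1)^j\omega\equiv0\pmod{I^k}$$
for $j$ large. As $\sigma_s$ acts diagonally on Laurent expansions in $(z,y)$, it fixes $\omega$. Hence so does $\sigma_u$.

Let $T$ be the Zariski closure of the group generated by $\diag(q,\lambda_1,\dots,\lambda_{N-1})$. It fixes $\omega$ and $\xi$. Thus $\mathfrak a=\operatorname{Lie}T+\C\xi$ consists of commuting, $\sigma$-invariant, symplectic vector fields tangent to $W$. For $X\in\mathfrak a$, the closed form $\omega(X,\cdot)$ restricts to zero on the curve $W$. Radial integration in $y$ shows that it has a unique primitive $H_X\in I$. By uniqueness, $\sigma H_X=H_X$. The brackets $\{H_X,H_{X'}\}$ are constant and lie in $I$, so they vanish.

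Since $q$ has infinite order, there is $X_0\in\operatorname{Lie}T$ with $X_0z=z$. This settles the case $n=1$. It also settles the case $n=2$, unless all the elements of $\mathfrak a$ are proportional to $X_0$ over $\hF_W$. In that situation $\dim T=1$, so there are relations $q^{a_i}\lambda_i^{b_i}=1$ with $b_i>0$, for $i=1,2,3$. The three independent functions $z^{a_i}y_i^{b_i}$ are fixed by $T$. They are killed by $X_0$, hence by $\xi$. So they are first integrals of $f$ in involution with $H_{X_0}$, and one of them is independent of $H_{X_0}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $V=\C^*\times\C\times\C^{2n-2}$ with $\omega=z^{-1}dz\wedge dw+\sum dx_i\wedge dp_i$. Put
$$h_1=-\tfrac13x_1^3+\tfrac12x_1p_2^2,\qquad h_2=-\tfrac12p_1x_2^2,\qquad h=h_1+h_2 .$$
Each $h_i$ depends only on two variables in involution. So the time-one map $g_i$ of $X_{h_i}$ is a polynomial symplectic automorphism of $\C^{2n-2}$. Let
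$$f(z,w,x,p)=\big(qz,\,w,\,g_1\circ g_2(x,p)\big),\qquad W=\{w=x=p=0\}.$$
The matrices $A_k$ do not depend on $z$. We have $\sigma=\sigma_s\exp\xi$, where $\sigma_s$ only replaces $z$ by $qz$, and $\xi$ is a formal vector field in $(x,p)$ equal to $X_h$ up to terms of order at least $3$.

We claim that $\xi$ preserves every $\sigma$-invariant function or vector field with coefficients in $\hF_W$. Write it as $P/Q$, where $Q\in\hO_W$ and $P$ has coefficients in $\hO_W$. Then
$$Q\,\sigma_s^m(e^{m\xi}P)=P\,\sigma_s^m(e^{m\xi}Q)\qquad(m\in\Z),$$
where $\xi$ acts by Lie derivative. Each coefficient of this identity is a rational relation between $m$, $q^m$ and $z$, polynomial in $m$. The pairs $(m,q^m)$ are Zariski dense in $\C\times\C^*$. So we may replace $q^m$ by $1$ and extract the terms linear in $m$. This gives $Q\,\xi P=P\,\xi Q$, as claimed.

Suppose that $f$ is formally integrable along $W$, and let $F_1,\dots,F_N$ be as in the proof of Proposition \ref{restriction}. By the claim, they are in involution with the symbol of $\xi$. The junior part of this symbol is the symbol $S$ of $X_h$. Here $\kappa(y,\mu)=\C(T^*V)$. By (\ref{involution}), the Hamiltonian $S$ on $T^*V$ is Liouville integrable, with rational first integrals $F_i^\circ$.

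The zero section is invariant under the flow of $S$, which restricts there to the flow of $X_h$:
$$\dot x_1=-\tfrac12x_2^2,\qquad\dot p_1=x_1^2-\tfrac12p_2^2,\qquad\dot x_2=x_1p_2,\qquad\dot p_2=p_1x_2 .$$
Consider the solution with $z=x_1=1$, $p_1=t$ and all other coordinates zero. Its variational equation contains the subsystem $\dot x_2=p_2$, $\dot p_2=tx_2$. This is the Airy equation, whose Galois group over $\C(t)$ is $SL_2(\C)$. This contradicts the theorem of Morales and Ramis.
\end{proof}

\begin{rem}
In this example $G_1$ is trivial and $G_k\simeq\Ga$ for $k\ge2$, since rescaling $t_1$ by $z$ turns $A_k$ into a constant unipotent matrix. The same holds if $g_1\circ g_2$ is replaced by $g_1$, and the map is then Liouville integrable. So for $q$-differences with $n\geq3$, the isomorphism classes of the $G_k$ cannot decide formal integrability.
\end{rem}

\section{Two examples}\label{examples}

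\subsection{Example 1}

For $a\in\C(z)^*$, the map
$$f(z,w,x,p)=\Big(z+1,\ w-\frac{a'(z)}{a(z)}xp,\ a(z)x,\ \frac p{a(z)}\Big)$$
of $\C^4$ preserves $w\,dz+p\,dx$, so it is symplectic. The curve $w=x=p=0$ is adapted and $A_1=\diag(1,1,a,a^{-1})$. The matrix $A_k$ takes its values in the commutative group of $k$-jets of maps of the form
$$(t,w,x,p)\mapsto\big(t,\ w+b(t)xp,\ c(t)x,\ p/c(t)\big).$$
So every $G_k$ is commutative. Neither the condition of \cite{CR} nor its analogue at any higher order gives information.

By Theorem \ref{curves} and Proposition \ref{constant}(i), integrability forces $a(z)=\lambda\,r(z+1)/r(z)$ with $\lambda\in\C^*$ and $r\in\C(z)^*$. Conversely, if $a$ has this form, then $xp$ and $w+xp\,r'/r$ are independent first integrals in involution. In particular $f$ is not integrable for $a(z)=z$, where $\VE_1$ is solved by the Gamma function.

\subsection{Example 2}

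On $\C^2\times(\C^*)^2$, with $\omega=dz\wedge dw+(xp)^{-1}dx\wedge dp$, take
$$f(z,w,x,p)=(z+1,\ w,\ x^2p,\ xp).$$
Along the curve $w=0$, $x=p=1$, all the $A_k$ are constant. By Theorem \ref{shift}, $f$ is formally Liouville integrable along it.

The factor $(x,p)\mapsto(x^2p,xp)$ is transitive, since it has dense orbits in the compact torus $|x|=|p|=1$. The degrees of its iterates are unbounded, so it is not birationally conjugate to a translation. By Proposition \ref{integrablefactor}, $f$ is not integrable. Thus formal integrability cannot be replaced by rational integrability in Theorem \ref{shift}. The same example, with $qz$ and $z^{-1}dz\wedge dw$ in place of $z+1$ and $dz\wedge dw$, shows this for Theorem \ref{qcase}(i).

\end{document}
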